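# The Tight Profit–Welfare Trade-off for Item Pricing in Large Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich, Kar and Sekar studied large markets with multi-minded buyers, production costs and $\alpha$-strongly regular demand. They computed item prices that approximate profit within $O(\frac{\log 2\Delta}{1-\alpha})$ and welfare within $O(\frac1{1-\alpha})$, where $\Delta$ is the ratio of the largest to the smallest bundle size. We remove the dependence on $\alpha$ from the profit factor while improving the welfare factor. More generally, for every welfare factor $W\ge2$ we obtain the profit factor
$$O\Big(\log 2\Delta+\frac1{(1-\alpha)W}\Big),$$
and we show that this is optimal unless P = NP. We also determine the worst-case ratio of optimal welfare to optimal profit, including its leading constant: it is $(1+o(1))(\ln\Delta+\frac1{1-\alpha})$ as this quantity grows. Our upper bounds allow unequal peak values and bundle-dependent values.

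## 1. Previous results and what is new

A pricing solution is a *$(\rho,W)$-approximation* if its profit is at least $\pi^{\rm opt}/\rho$ and its welfare is at least $SW^*/W$. Here $\pi^{\rm opt}$ is the optimal item-pricing profit and $SW^*$ is the optimal welfare. For $0\le\alpha<1$, write
$$L=\frac1{1-\alpha},\qquad e_\alpha=L^{1/\alpha}\quad(e_0=e),\qquad H=\ln\Delta+L .$$
Note that $L\le e_\alpha\le eL$.

**Previous results.** The best guarantee I know for multi-minded buyers in this model is the main theorem of Anshelevich, Kar and Sekar [1, Theorem 5.1]. The table compares it with ours.

| | Profit factor | Welfare factor |
|---|---|---|
| [1] | $2(\log_2\Delta+2)(8+2e_\alpha+4L)=\Theta(L\log2\Delta)$ | $12(1+L)$ |
| This paper | $O(\log 2\Delta)$ | $1+L$ |
| This paper | $2.5\ln\Delta+3L+16$ | $2$ |
| This paper, tight | $\Theta(\log2\Delta+L/W)$ | any $W\ge2$ |

For unit-demand buyers, [1, Theorem 3.2] gives $(2e_\alpha+L-1,\,1+L)$. For unit-demand buyers with $\alpha=0$, the earlier paper [2] gives $(e,2)$, and a factor $1.88$ for profit alone; we do not improve these two constants. It also treats unequal peaks in that setting, with a logarithmic loss. Anshelevich and Sekar [3] give a general charging argument for bicriteria bounds, and apply it to discrete markets with losses that depend on the market size.

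An intermediate inequality in the proof of [1, Claim 5.4] already implies
$$SW^*/\pi^{\rm opt}\le 6\lceil\log_2\Delta\rceil+12L+2e_\alpha+18,$$
although this is not stated there. A selection argument as in [3] can add a constant welfare factor. I therefore do not claim the order $O(H)$ against $SW^*$ as new.

**What is new.**

1. We prove a profit guarantee independent of $\alpha$, and the full trade-off in $W$. These cannot be obtained by comparing profit with $SW^*$, as [1] does, because $SW^*/\pi^{\rm opt}$ can be as large as $H$.
2. We prove matching lower bounds, and determine the optimal leading constant against $SW^*$.
3. The upper bounds hold in a more general model.
4. For $\Delta=1$ we obtain the exact ratio $e_\alpha$ for arbitrary convex costs. This also improves [1, Theorem 3.2].

Charging lost welfare to profit along a geometric sequence of prices is a known technique [1, 3, 4, 5]. The main new step is Lemma 7, applied to a truncated market whose optimal welfare bounds $\pi^{\rm opt}$.

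## 2. Model and theorems

**Buyers.** There are finitely many goods $t$ and types $i$. The buyers of type $i$ form an interval $[0,n_i]$. The type has a finite list of nonempty bundles $S$, with peak values $w_i(S)>0$. Buyer $x$ values $S$ at $\lambda_i(x)w_i(S)$ and buys at most one listed bundle.

Each $\lambda_i$ is $C^1$, nonincreasing and positive on $[0,n_i)$, with $\lambda_i(0)=1$. It is *$\alpha$-strongly regular* ($\alpha$-SR) in the sense of [1], which adapts [6]. This means that $h_i=\lambda_i/|\lambda_i'|\in(0,\infty]$ satisfies
$$h_i(x_2)\le h_i(x_1)+\alpha(x_2-x_1)\qquad(x_1<x_2<n_i).$$

Let $\Delta$ be the ratio of the largest to the smallest value of $w_i(S)/|S|$, over all types and listed bundles. Scale money so that
$$|S|\le w_i(S)\le\Delta|S|. \tag{1}$$

**Seller.** Each cost $C_t$ is convex, nondecreasing and $C^1$, with $C_t(0)=0$. A good may also have a supply limit. Except in Theorem 4, we assume that for some $d\in(1,2]$,
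$$yC_t'(y)\ge d\,C_t(y)\quad\text{for all } t,y. \tag{2}$$
Put $\sigma=d/(d-1)\ge 2$. Asymptotic notation treats $d$ as fixed.

**Solutions.** A *solution* consists of nonnegative item prices and an assignment, within the supply limits, in which almost every buyer receives a utility-maximizing option. Buying nothing is an option. As in [1], the seller breaks ties. Profit $\pi$ is revenue minus cost, and welfare $SW$ is value minus cost. Thus $SW\ge\pi$.

**Relation to [1].** The model of [1] is the case in which all $w_i(S)$ are equal, so that $\Delta$ is the ratio of bundle sizes. Its doubly convex costs satisfy (2) with $d=\sigma=2$. As in [1], solving a convex program of polynomial size counts as a polynomial-time step.

Finite populations lose no generality relative to [1], which assumes that a welfare optimum exists. Under that assumption, no unbounded type lists a bundle consisting only of costless goods. Nonzero costs grow superlinearly by (2), so the quantities in allocations of nonnegative welfare are bounded. Cutting the populations beyond this bound does not change the solutions of nonnegative welfare.

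For $\delta\in(0,1]$, put $k=\lceil\log_2\frac{L+1}{d-1}\rceil$ and
$$\Lambda=(1+\delta)^2\Big(L+2+\ln\frac{\sigma e_\alpha\Delta}{\delta}\Big)+\frac kd,\qquad 
\Lambda_0=(1+\delta)^2\Big(2\sigma+\ln\frac{2\sigma\Delta}{\delta}\Big).$$
For constant $\delta$, we have $\Lambda=O(H)$ and $\Lambda_0=O(\log2\Delta)$. For $\delta=1/H$, we have $\Lambda=H+O(\log 2H)$.

**Theorem 1 (algorithm).** Let $\alpha<1$ and $W>1$. By solving $O(\delta^{-1}\log(\sigma L\Delta/\delta))$ convex programs, one can find a single solution with
$$SW\ge\frac{SW^*}{W},\qquad SW^*\le\frac{W}{W-1}\,\Lambda\,\pi,\qquad \pi^{\rm opt}\le\Big(\Lambda_0+\frac{\Lambda}{W-1}\Big)\pi .$$
Without a welfare requirement, one can achieve $\pi^{\rm opt}\le\Lambda_0\pi$, even for $\alpha=1$.

The upper bounds in the table follow with $d=2$ and $\delta=0.1$. For the explicit row, use $\ln e_\alpha\le L$ and $k\le L+1$.

**Theorem 2 (lower bounds).** Let $\Delta$ be a positive integer, $\alpha<1$ and $W>1$. Put $K=\frac{WH}{W-1}$ and $\gamma=3+2\ln K$. Consider markets in the model of [1] with single-minded buyers, zero costs and bundle-size ratio at most $\Delta$.

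(a) In some such market, every solution with $SW\ge SW^*/W$ satisfies
$$SW^*\ge\frac{W}{W-1}(H-\gamma-1)\,\pi\qquad\text{and}\qquad \pi^{\rm opt}\ge\frac{H-W\gamma}{W-1}\,\pi .$$

(b) In some such market, every solution with $SW\ge SW^*/W$ satisfies $\pi^{\rm opt}\ge\frac{H}{18W}\pi$.

(c) In some such market, $SW^*\ge H\pi^{\rm opt}$. For every $\varepsilon>0$, there is one in which every profit-maximizing solution has $SW\le(1+\varepsilon)SW^*/H$.

(d) There is an absolute constant $c_0>0$ such that, for every sufficiently large constant $\Delta$, approximating profit in these markets within $c_0\log\Delta$ is NP-hard.

Parts (a)–(c) are unconditional. Part (d) is a short consequence of a theorem of Guruswami and Lee [7].

**Corollary 3 (the trade-off).** Consider $\alpha$-SR markets with ratio at most $\Delta$, either in our model or in that of [1].

(i) Unless P = NP, the best polynomial-time profit factor compatible with a welfare factor $W\ge2$ is $\Theta(\log2\Delta+L/W)$.

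(ii) The worst-case ratio $SW^*/\pi^{\rm opt}$ is $H\pm O(\log2H)$. So is the worst-case ratio of $SW^*$ to the welfare of a profit-maximizing solution.

(iii) Fix $W>1$, and let $\pi_W$ be the best profit subject to $SW\ge SW^*/W$. The worst-case values of $SW^*/\pi_W$ and $\pi^{\rm opt}/\pi_W$ are, respectively,
$$\frac{WH}{W-1}\pm O_W(\log2H)\qquad\text{and}\qquad\frac{H}{W-1}\pm O_W(\log 2H).$$

**Theorem 4 ($\Delta=1$).** Let $\Delta=1$ and $\alpha<1$, and drop assumption (2). One convex program yields a solution with $\pi\ge SW^*/e_\alpha$ and $SW\ge SW^*/(1+L)$. The constant $e_\alpha$ in the first inequality is best possible.

## 3. Preliminaries

### 3.1 Demand curves

Fix a type and drop its index. For $q\ge0$, define
$$u(x)=\int_0^x\lambda,\qquad D(q)=|\{x:\lambda(x)\ge q\}|,\qquad U(q)=\int_0^n(\lambda-q)^+=\int_q^\infty D .$$
Let $M=\max_x x\lambda(x)$. For $0<q\le1$, let $f_\alpha(q)=\int_q^1s^{-1-\alpha}\,ds$.

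**Lemma 5.** Let $\lambda$ be $\alpha$-SR with $\alpha\le1$.

(a) The set $\{\lambda=q\}$ has measure zero for $0<q<1$.

(b) $M\le U(q)+2qD(q)$ for $0\le q\le1/2$.

(c) If $\alpha<1$, then $U(0)\le U(q)+(L+1)qD(q)$ for $0\le q\le1/e_\alpha$. Moreover, $U(0)\le D(1/e_\alpha)$.

*Proof.* Put $g=f_\alpha\circ\lambda$ on $[0,n)$. Then $g(0)=0$ and $g'=1/(h\lambda^\alpha)$. The set where $h=\infty$ is an initial interval, and $g'=0$ there. Beyond it, $h\lambda^\alpha$ is continuous, and its upper right Dini derivative is at most
$$\alpha\lambda^\alpha+\alpha h\lambda^{\alpha-1}\lambda'=0.$$
So $g'$ is nondecreasing and $g$ is convex. In particular, $g$ is strictly increasing wherever it is positive. This proves (a).

The function $\Gamma(s)=\sup\{x:g(x)\le s\}$ is nonnegative and concave on $[0,\infty)$, and $D=\Gamma\circ f_\alpha$ on $(0,1]$. Since $\Gamma(s)/s$ is nonincreasing,
$$D(s)\le D(q)\,\frac{f_\alpha(s)}{f_\alpha(q)}\qquad(0<s\le q<1). \tag{3}$$

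(b) Let $s=\lambda(x)$, so that $x\le D(s)$. If $s\ge q$, then
$$xs\le u(D(q))=U(q)+qD(q).$$
Suppose $0<s<q$. An $\alpha$-SR function is also $1$-SR, so (3) holds with $f_1(s)=(1-s)/s$. Therefore
$$xs\le sD(s)\le qD(q)\frac{1-s}{1-q}\le2qD(q).$$

(c) Direct calculation gives $\int_0^qf_\alpha=Lq(f_\alpha(q)+1)$ and $f_\alpha(1/e_\alpha)=L$. For $0<q\le1/e_\alpha$, integrating (3) gives
$$U(0)-U(q)\le L\Big(1+\frac1{f_\alpha(q)}\Big)qD(q)\le(L+1)qD(q).$$
Finally, Jensen's inequality gives $U(0)=\int_0^1\Gamma\circ f_\alpha\le\Gamma(L)=D(1/e_\alpha)$. ∎

### 3.2 Allocations and thresholds

An *allocation* $z$ specifies the mass $z_{iS}\ge0$ of type $i$ that receives $S$. It must satisfy $\sum_Sz_{iS}\le n_i$, and the quantities $y_t=\sum_{i,\,S\ni t}z_{iS}$ must respect the supply limits. Define
$$X_i(a)=\sum_{S:\,w_i(S)>a}z_{iS},\qquad V(z)=\sum_i\int u_i(X_i(a))\,da,$$
$$C(z)=\sum_tC_t(y_t),\qquad N(z)=\sum_ty_t.$$
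Integrals in $a$ run over $[0,\max_Sw_i(S))$.

The value of an assignment is the integral over $a$ of the total $\lambda_i$ of the buyers whose bundles have $w_i(S)>a$, summed over $i$. Hence $V(z)$ is the largest value of an assignment with masses $z$. It is attained by the *sorted assignment*, which gives larger $w_i(S)$ to smaller $x$. The assignment in a solution also attains $V(z)$, since buyers optimize and their total payment depends only on $z$. The function $V$ is concave and $C^1$, and $V\le\Delta N$ by (1).

We use the standard threshold decomposition from single-parameter screening (cf. [8]). Fix prices $p\ge0$. Let $Q_i$ be the lower convex envelope of the points $(0,0)$ and $(w_i(S),p(S))$. Its right derivative $q_i(a)\ge0$ is the *threshold* at level $a$. A buyer with $\lambda_i(x)=v$ has optimal utility
$$\phi_i(v)=\max_a\,(va-Q_i(a))=\int(v-q_i(a))^+\,da .$$
If $S$ is optimal for this buyer, then $p(S)=\int_0^{w_i(S)}q_i$. Moreover, $q_i(a)\le v$ for $a<w_i(S)$, and $q_i(a)\ge v$ for $a\ge w_i(S)$. Consequently, in every solution, the revenue $R$ and the buyers' total utility are
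$$R=\sum_i\int q_i(a)X_i(a)\,da,\qquad V-R=\sum_i\int U_i(q_i(a))\,da. \tag{4}$$
We also have $|\{\lambda_i>q_i(a)\}|\le X_i(a)\le D_i(q_i(a))$. By Lemma 5(a),
$$X_i(a)\le D_i(q_i(a)),\quad\text{with equality if }0<q_i(a)<1. \tag{5}$$

### 3.3 Markup solutions

For $\mu>0$ and $r\ge0$, consider the convex program
$$G(\mu,r)=\max_z\;V(z)-\mu C(z)-rN(z).$$
The function $G$ is continuous and nonincreasing in each argument, and $G(1,0)=SW^*$. Since $V\le\Delta N$, we have $G(\mu,\Delta)=0$.

**Lemma 6.** Every maximizer $z$ forms a solution with prices $p_t=\mu c_t+r$, for some $c_t\ge C_t'(y_t)$ satisfying
$$c\cdot y'-C(z')\le c\cdot y-C(z)\quad\text{for every allocation }z'. \tag{6}$$
We call it a *$(\mu,r)$-solution*. If $\mu\ge1$ and (2) holds, it satisfies
$$SW\ge G(\mu,r),\qquad \pi\ge(d\mu-1)C+rN,\qquad R\le\frac{d\mu}{d\mu-1}\,\pi. \tag{7}$$

*Proof.* The constraints are linear, so the KKT conditions hold. Let $\nu_t\ge0$ be the multiplier of the supply limit of good $t$; it is zero unless that limit is tight. Put $c_t=C_t'(y_t)+\nu_t/\mu$. Convexity of the costs gives (6).

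The same KKT conditions show that $z$ maximizes the concave function $V(z)-p\cdot y$ subject only to nonnegativity and the population constraints. That maximum is the integral of the buyers' optimal utilities. So in the sorted assignment almost every buyer receives an optimal option.

The first inequality in (7) is immediate. By (2), $R=\mu\,c\cdot y+rN\ge d\mu C+rN$. The other two inequalities follow because $\pi=R-C$. ∎

## 4. Proof of Theorem 1

### 4.1 Two benchmarks

A *truncation* replaces each $\lambda_i$ by $\hat\lambda_i=\lambda_i\mathbf 1_{[0,\hat n_i]}$, where $\hat n_i\le n_i$. Define $\hat u_i$ and $\hat V$ from $\hat\lambda_i$ as before, and put
$$\hat G(\mu)=\max_z\;\hat V(z)-\mu C(z).$$
For $\theta\in(0,1)$, call the truncation *$(\theta,\kappa)$-admissible* if
$$\int_0^{n_i}\hat\lambda_i\le U_i(q)+\kappa\,qD_i(q)\qquad\text{for all }i\text{ and all }0\le q\le\theta.$$
Truncations appear only in the analysis. We use two.

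**Welfare benchmark.** Take $\hat n_i=n_i$. Then $\hat G(\mu)=G(\mu,0)$. By Lemma 5(c), this truncation is $(1/e_\alpha,\,L+1)$-admissible.

**Profit benchmark.** Choose $\hat n_i$ so that $u_i(\hat n_i)=M_i$. This is possible because $x\lambda_i(x)\le u_i(x)$. By Lemma 5(b), this truncation is $(1/2,\,2)$-admissible for every $\alpha\le1$. Furthermore,
$$\pi^{\rm opt}\le\hat G(1). \tag{8}$$
Indeed, in any solution, (5) gives
$$q_i(a)X_i(a)\le X_i(a)\,\lambda_i(X_i(a))\le\min\{u_i(X_i(a)),M_i\}=\hat u_i(X_i(a)).$$
By (4), $R\le\hat V(z)$, which proves (8).

### 4.2 The loss from a small markup

**Lemma 7.** Take a $(\theta,\kappa)$-admissible truncation, $\mu\ge1$ and $0\le r\le\theta$. If $R$ is the revenue of a $(\mu,r)$-solution of the original market, then
$$\Big(1-\frac{\sigma r}{\theta}\Big)\hat G(\mu)\le G(\mu,r)+\kappa R .$$

*Proof.* Let $z,y,c,p,q_i,\phi_i$ refer to the $(\mu,r)$-solution, and put $\varepsilon=r/\theta$. Round every threshold below $\theta$ down to zero, obtaining
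$$\psi_i(v)=\int_{q_i(a)<\theta}v\,da+\int_{q_i(a)\ge\theta}(v-q_i(a))^+\,da .$$
Then $\psi_i\ge\phi_i\ge0$, and $\psi_i$ is linear on $[0,\theta]$.

We claim that for every listed bundle $S$ and every $v\ge0$,
$$(1-\varepsilon)\,v\,w_i(S)-\mu c(S)\le\psi_i(v). \tag{9}$$
For $v\ge\theta$, (1) gives $\varepsilon vw_i(S)\ge r|S|$. The left side is then at most $vw_i(S)-p(S)\le\phi_i(v)$. For $v=0$, the left side is nonpositive. Both sides are affine on $[0,\theta]$, so (9) holds there too.

Admissibility and $\hat\lambda_i\le\lambda_i$ give
$$\int_0^{n_i}\psi_i(\hat\lambda_i(x))\,dx\le\int U_i(q_i(a))\,da+\kappa\int_{q_i(a)<\theta}q_i(a)D_i(q_i(a))\,da .$$
By (4) and (5), the right sides sum over $i$ to at most $V(z)-R+\kappa R$.

Let $z'$ attain $\hat G(\mu)$. Integrate (9), with $v=\hat\lambda_i(x)$, over the sorted assignment of $z'$. This gives
$$(1-\varepsilon)\hat V(z')-\mu\,c\cdot y'\le V(z)-R+\kappa R .$$
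Add $\mu$ times (6), and use $R=\mu\,c\cdot y+rN(z)$. We obtain
$$\hat G(\mu)-\varepsilon\hat V(z')\le G(\mu,r)+\kappa R. \tag{10}$$

It remains to bound $\hat V(z')$. For $0<s<1$, concavity gives $\hat V(sz')\ge s\hat V(z')$. Optimality of $z'$ then implies
$$(1-s)\hat V(z')\ge\mu\,\big(C(z')-C(sz')\big).$$
Divide by $1-s$ and let $s\to1$. By (2), $\hat V(z')\ge d\mu C(z')$. Hence $\hat V(z')\le\sigma\hat G(\mu)$, and (10) proves the lemma. ∎

### 4.3 Sweeping the markup

Fix $\mu\ge1$, $\theta\in(0,1)$ and a welfare target $\tau$ with $0\le\tau<G(\mu,0)$. Let $\bar r$ be the largest $r\in[0,\Delta]$ with $G(\mu,r)\ge\tau$. Then $\bar r>0$ and $G(\mu,\bar r)=\tau$.

If $\tau=0$, then $\bar r=\Delta$. Otherwise
$$\bar r=\max_{z\ne0}\frac{V(z)-\mu C(z)-\tau}{N(z)}.$$
This ratio of a concave and a linear function is maximized by one convex program, in the variables $(z/N,\,1/N)$.

Put
$$\ell=\ln\frac{\sigma\Delta}{\theta\delta},\qquad J=1+\Big\lceil\frac{\ell}{\ln(1+\delta)}\Big\rceil,\qquad r_j=\frac{\bar r}{(1+\delta)^{j}} .$$
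The procedure $\mathrm{Sweep}(\mu,\theta)$ computes a $(\mu,r_j)$-solution for each $j=0,\dots,J$. By (7), all these solutions have welfare at least $\tau$.

**Lemma 8.** Suppose every solution in $\mathrm{Sweep}(\mu,\theta)$ has profit at most $P$. For every $(\theta,\kappa)$-admissible truncation and every $\bar\kappa\ge\max\{3,\frac{\kappa d\mu}{d\mu-1}\}$,
$$\hat G(\mu)\le\tau+(1+\delta)^2(\ell+\bar\kappa)P .$$

*Proof.* Let $N_j$ be the value of $N$ in the $j$-th solution. By (7), $r_jN_j\le P$. Using the $j$-th allocation in the program for $r_{j-1}$ gives
$$G(\mu,r_{j-1})\ge G(\mu,r_j)-\delta r_jN_j\ge G(\mu,r_j)-\delta P .$$
Thus $G(\mu,r_J)\le\tau+J\delta P$. Also $\tau=G(\mu,\bar r)\le\Delta N_0$, so $\bar r\tau\le\Delta P$.

Let $\eta=\sigma r_J/\theta$. The choice of $J$ gives $\eta\le\frac{\delta}{1+\delta}\cdot\frac{\bar r}{\Delta}$. Consequently
$$r_J\le\theta,\qquad \frac1{1-\eta}\le1+\delta,\qquad \eta\tau\le\delta P .$$
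Lemma 7 at $r_J$, together with (7), gives $(1-\eta)\hat G(\mu)\le\tau+(J\delta+\bar\kappa)P$. Subtract $(1-\eta)\tau$ and divide by $1-\eta$:
$$\hat G(\mu)-\tau\le(1+\delta)(\delta+J\delta+\bar\kappa)P .$$
Since $\ln(1+\delta)\ge\delta/(1+\delta)$, we have $J\delta\le(1+\delta)\ell+2\delta$. Finally, $3\delta+\bar\kappa\le(1+\delta)\bar\kappa$. ∎

### 4.4 The algorithm

If $SW^*=0$, a $(1,0)$-solution suffices. Otherwise put $\tau=SW^*/W$, and define $\mu_j$ by $d\mu_j-1=2^j(d-1)$. Thus $\mu_0=1$.

1. For $j=0,1,\dots,k$, collect a $(\mu_j,0)$-solution as long as $G(\mu_j,0)>\tau$.
2. If $G(\mu_k,0)>\tau$, collect the solutions of $\mathrm{Sweep}(\mu_k,1/e_\alpha)$.
3. Collect the solutions of $\mathrm{Sweep}(1,1/2)$.
4. Return the most profitable solution collected.

The number of convex programs is as claimed, and every collected solution has welfare at least $\tau$. Let $P$ be the profit returned.

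*Comparison with $SW^*$.* Suppose the $(\mu_j,0)$-solution is collected and has cost $C$. Using its allocation in the program for $\mu_{j+1}$, and then (7), gives
$$G(\mu_j,0)-G(\mu_{j+1},0)\le(\mu_{j+1}-\mu_j)C=\frac{(d\mu_j-1)C}{d}\le\frac Pd .$$
If $G(\mu_j,0)\le\tau$ for some $j\le k$, summing up to the first such $j$ gives $SW^*\le\tau+kP/d$.

Otherwise $SW^*\le G(\mu_k,0)+kP/d$, and step 2 is executed. Since $d\mu_k-1\ge L+1$, we have $(L+1)\frac{d\mu_k}{d\mu_k-1}\le L+2$. Lemma 8, applied to the welfare benchmark with $\bar\kappa=L+2$, gives $G(\mu_k,0)\le\tau+(\Lambda-k/d)P$.

In both cases $SW^*-\tau\le\Lambda P$. Therefore
$$SW^*\le\frac{W}{W-1}\Lambda P\qquad\text{and}\qquad\tau\le\frac{\Lambda P}{W-1}.$$

*Comparison with $\pi^{\rm opt}$.* Apply Lemma 8 to step 3 and the profit benchmark, with $\bar\kappa=2\sigma$. By (8),
$$\pi^{\rm opt}\le\tau+\Lambda_0P\le\Big(\frac{\Lambda}{W-1}+\Lambda_0\Big)P .$$

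For the last assertion of Theorem 1, run only $\mathrm{Sweep}(1,1/2)$, with $\tau=0$. The same application of Lemma 8 gives $\pi^{\rm opt}\le\Lambda_0P$ for every $\alpha\le1$. ∎

**Remark.** The parameter $d$ enters $\Lambda$ through an additive $O(\log\sigma)$ term. With unequal peaks, such a term is necessary. Take one good with cost $y^d/d$, where $\sigma=n$ is an integer. Take $n$ types of mass $1/n$, with constant values $1+1/j$ for $j=1,\dots,n$, so that $\Delta\le2$. Selling a quantity $y\le1$ earns profit at most $y+1/n-y^d/d\le2/n$. Serving everyone gives welfare at least $(\ln n)/n$.

## 5. Lower bounds

### 5.1 The market

There are $\Delta$ costless goods, and all peak values equal $1$; we do not use the scaling (1) here. For a parameter $A\ge0$, there are three groups of single-minded buyers.

- **Harmonic buyers.** For each $j=1,\dots,\Delta$, a mass $1/j$ of buyers of value $1$ is spread evenly over the $j$-element sets of goods.
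- **Singleton buyers.** A further mass $A$ of buyers of value $1$ is spread evenly over the single goods.
- **Tail buyers.** One type wants the set of all goods and has $\lambda=f_\alpha^{-1}$. Explicitly, $\lambda(x)=(1+\alpha x)^{-1/\alpha}$, or $e^{-x}$ if $\alpha=0$. This function is $\alpha$-SR because $h(x)=1+\alpha x$.

With an unbounded population, the tail would have total value $\int_0^1f_\alpha=L$. Choose its finite population so that its total value is $H-\sum_{j\le\Delta}1/j$, which lies in $[L-1,L)$. Omit the tail if this number is zero. Then
$$SW^*=A+H,\qquad\pi^{\rm opt}\ge A+1,$$
where the inequality comes from pricing every good at $1$.

**Lemma 9.** For any solution in this market, let $b=\frac1\Delta\sum_t\min\{p_t,1\}$. Then
$$\pi\le1+Ab,\qquad SW\le A+3+\ln(1/b).$$

*Proof.* Both bounds are trivial if $b=0$, so assume $b>0$. Let $q=\sum_tp_t$, so that $q\ge\Delta b$. Order the goods uniformly at random. Let $\xi_j$ be the price of the $j$-th good, and put $s_j=\xi_1+\dots+\xi_j$.

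*Profit.* By symmetry among the first $j$ goods, the harmonic buyers pay at most
$$\sum_j\frac1j\,\mathbb E\big[s_j\mathbf 1_{s_j\le1}\big]=\mathbb E\sum_j\xi_j\mathbf 1_{s_j\le1}\le\min\{q,1\}.$$
The tail pays nothing if $q>1$. Otherwise it pays at most $qf_\alpha(q)\le qf_1(q)=1-q$. So these two groups together pay at most $1$. The singleton buyers pay at most $Ab$.

*Welfare.* We use Markov's inequality, Maclaurin's inequality for elementary symmetric means, and the bound $e^{-p}\le1-\frac12\min\{p,1\}$. They give
$$\Pr[s_j\le1]\le e\,\mathbb E\,e^{-s_j}\le e\Big(\frac1\Delta\sum_te^{-p_t}\Big)^j\le e\,(1-b/2)^j .$$
Harmonic buyers with $j>2/b$ therefore contribute at most
$$\frac b2\cdot e\sum_{j>2/b}(1-b/2)^j\le e\,(1-b/2)^{2/b}\le1 .$$
Those with $j\le2/b$ contribute at most $1+\ln\min\{\Delta,2/b\}$.

The tail contributes nothing if $q>1$. Otherwise it contributes at most $\int_q^1s^{-\alpha}ds\le\ln(1/q)$. In either case its contribution is at most $\max\{0,\ln\frac{2}{\Delta b}\}$.

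These contributions sum to at most $2+\ln(2/b)\le3+\ln(1/b)$. The singleton buyers contribute at most $A$. ∎

### 5.2 Proof of Theorem 2

**(a)** Suppose $H\ge W\gamma$, and take $A=\frac{H-W\gamma}{W-1}$. Then
$$A\le SW^*=\frac{W(H-\gamma)}{W-1}\le K,\qquad \frac{SW^*}{W}=A+\gamma .$$
By Lemma 9, a solution with $SW\ge A+\gamma$ has $b\le K^{-2}$, and hence $\pi\le1+1/K$. It follows that
$$(SW^*-1)\pi\le SW^*\qquad\text{and}\qquad A\pi\le A+1\le\pi^{\rm opt}.$$
These imply the two claims.

If $H<W\gamma$, take $A=0$. Then $\pi\le1$ and $SW^*=H>\frac{W}{W-1}(H-\gamma)$, which gives the first claim. The second is vacuous.

**(b)** Take $A=H/(2W)$. A solution with $SW\ge SW^*/W\ge2A$ has $b\le e^{3-A}$. Hence $\pi\le1+Ae^{3-A}\le1+e^2<9$, whereas $\pi^{\rm opt}\ge H/(2W)$.

**(c)** With $A=0$, we have $SW^*=H$ and $\pi^{\rm opt}=1$. With $A=\varepsilon$, Lemma 9 forces $b=1$ in every profit-maximizing solution. All prices are then at least $1$, so the welfare is at most $1+\varepsilon$.

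The constant demand curves used here are allowed in [2], but they are not essential. Replace each of them by the strictly decreasing $0$-SR curve $1-(x/n_i)^m$. Values only decrease, so Lemma 9 still holds. As $m\to\infty$, we have $SW^*\to A+H$ and $\pi^{\rm opt}\to A+1$. Thus (a)–(c) persist with an arbitrarily small loss.

**(d)** In *1-in-$\Delta$ Hitting Set*, the input is a family of sets of size at most $\Delta$. The goal is to choose a set $Z$ that meets as many of them as possible in exactly one element. Guruswami and Lee [7] prove that, for large constant $\Delta$, this problem is NP-hard to approximate within a factor $\Omega(\log\Delta)$. We adapt the connection to pricing due to Demaine et al. [9].

Create one costless good per element. For each set in the family, create a single-minded type with peak value $1$ and $\lambda(x)=1-x$ on $[0,1]$. This type is $0$-SR, and it pays $q(1-q)^+$ when its set costs $q$.

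If $Z$ meets $m$ sets exactly once, then pricing the goods of $Z$ at $1/2$ and the others at $0$ earns at least $m/4$.

Conversely, given prices $p$, put each good $t$ in $Z$ independently with probability $\min\{p_t,1\}$. A set $S$ of price $q\le1$ is met exactly once with probability
$$\sum_{t\in S}p_t\prod_{t'\in S\setminus\{t\}}(1-p_{t'})\ge q(1-q).$$
The method of conditional expectations finds a set $Z$ whose value is at least the profit of $p$. So a $\rho$-approximation for profit gives a $4\rho$-approximation for 1-in-$\Delta$ Hitting Set. ∎

### 5.3 Proof of Corollary 3

Rounding $\Delta$ down to an integer changes $H$ by at most $\ln2$, so Theorem 2 applies to real $\Delta$ up to this change.

(i) Theorem 1 with $\delta=1$ gives the upper bound. Theorem 2(b), Theorem 2(d) and the trivial bound $1$ give the lower bound.

(ii) Take $\delta=1/H$ and let $W\to\infty$ in Theorem 1. This gives $SW^*\le\Lambda\pi^{\rm opt}$. Since $SW\ge\pi$ in every solution, both upper bounds follow. Theorem 2(c) gives the lower bounds.

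(iii) Theorem 2(a) gives both lower bounds. Theorem 1 with $\delta=1/H$ gives the first upper bound. For the second, suppose first that $\pi^{\rm opt}>SW^*/W$. Then $\pi_W=\pi^{\rm opt}$, because $SW\ge\pi$. Otherwise $\pi^{\rm opt}\le SW^*/W\le\Lambda\pi_W/(W-1)$. ∎

## 6. Proof of Theorem 4

By (1), $w_i(S)=|S|$ for every listed bundle. Put $\theta=1/e_\alpha$ and take a $(1-\theta,\theta)$-solution. Its prices are $p_t=c_t+\theta(1-c_t)$. For unit-demand buyers, this is the form of the stopping rule of the ascending procedure in [2].

Let $q_i(a)$ be the thresholds at prices $p$, and let $m_i(a)$ be the thresholds at prices $c$. Since $p(S)=(1-\theta)c(S)+\theta w_i(S)$,
$$q_i(a)=m_i(a)+\theta\,(1-m_i(a)).$$
We have $R=(1-\theta)\,c\cdot y+\theta N$ and $N=\sum_i\int X_i\,da$. Together with (4), these give $c\cdot y=\sum_i\int m_iX_i\,da$.

Put $F=c\cdot y-C(z)$, which is nonnegative by (6). Then
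$$\pi=F+\sum_i\int(q_i-m_i)X_i\,da,\qquad SW=\pi+\sum_i\int U_i(q_i)\,da .$$
By (6), every allocation $z'$ has welfare at most $F+V(z')-c\cdot y'$. The quantity $V(z')-c\cdot y'$ is at most the buyers' total optimal utility at prices $c$. Hence
$$SW^*\le F+\sum_i\int U_i(m_i)\,da. \tag{11}$$

Fix $i$ and $a$, and drop them from the notation. We claim that
$$U(m)\le e_\alpha(q-m)X\qquad\text{and}\qquad U(m)\le U(q)+(L+1)(q-m)X. \tag{12}$$

If $m\ge1$, all terms vanish: $U(m)=U(q)=0$, and either $q=m=1$, or $q>1$ and $X=0$.

If $m<1$, then $0<q<1$, so $X=D(q)$ by (5). Consider the curve $(\lambda-m)/(1-m)$ on the interval where it is positive. Its $h$-function is $h\cdot(1-m/\lambda)$. The second factor is nonincreasing and lies in $(0,1]$, so this curve is also $\alpha$-SR. Applying Lemma 5(c) to it at the price $\theta$ gives
$$U(m)\le(1-m)D(q),\qquad U(m)\le U(q)+(L+1)\,\theta(1-m)D(q).$$
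Since $q-m=\theta(1-m)$, this proves (12).

Substituting the two inequalities of (12) into (11) gives
$$SW^*\le F+e_\alpha(\pi-F)\le e_\alpha\pi$$
and
$$SW^*\le F+(SW-\pi)+(L+1)(\pi-F)\le SW+L\pi\le(1+L)\,SW .$$

For optimality, take one costless good and only the tail type of Section 5.1. As its population grows, $SW^*\to L$. The profit is at most $\max_q qf_\alpha(q)$. The derivative of $qf_\alpha(q)$ is $f_\alpha(q)/L-1$, so this maximum is attained at $q=1/e_\alpha$ and equals $L/e_\alpha$. ∎

## References

[1] E. Anshelevich, K. Kar, S. Sekar. *Pricing to maximize revenue and welfare simultaneously in large markets.* arXiv:1610.04071, 2016.

[2] E. Anshelevich, K. Kar, S. Sekar. *Envy-free pricing in large markets: approximating revenue and welfare.* arXiv:1503.00340, 2015.

[3] E. Anshelevich, S. Sekar. *Price doubling and item halving: robust revenue guarantees for item pricing.* arXiv:1611.02442, 2016.

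[4] V. Guruswami, J. Hartline, A. Karlin, D. Kempe, C. Kenyon, F. McSherry. *On profit-maximizing envy-free pricing.* SODA 2005.

[5] M.-F. Balcan, A. Blum, Y. Mansour. *Item pricing for revenue maximization.* EC 2008.

[6] R. Cole, T. Roughgarden. *The sample complexity of revenue maximization.* STOC 2014.

[7] V. Guruswami, E. Lee. *Nearly optimal NP-hardness of unique coverage.* SODA 2016; ECCC TR15-155.

[8] R. Myerson. *Optimal auction design.* Mathematics of Operations Research 6(1):58–73, 1981.

[9] E. Demaine, U. Feige, M. Hajiaghayi, M. Salavatipour. *Combination can be hard: approximability of the unique coverage problem.* SIAM Journal on Computing 38(4):1464–1483, 2008.
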